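\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MF}{\operatorname{MF}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{\textbf{Poset spaces of arbitrary weight}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We characterize the spaces of maximal filters on posets, with no
countability hypothesis. They are the $T_1$ spaces on which player~II
wins a branching form of the strong Choquet game, and also the $T_1$
spaces on which every generic filter has nonempty intersection. We
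deduce that perfect maps preserve domain representability. For
second-countable spaces, we show that the poset can be taken to be a
basis ordered by inclusion. The unbranched game of length $\omega_1$
characterizes the regular MF spaces of weight at most $\aleph_1$ if and
only if the continuum hypothesis holds, and no length works in all
weights.
\end{abstract}

\section{Introduction}

\noindent
Mummert and Stephan~\cite[Theorem~5.3]{MS} proved that a space is
homeomorphic to the space of maximal filters on a countable poset
exactly when it is second countable, $T_1$ and strong Choquet. For
spaces that are not second countable they gave a counterexample and a
sufficient condition, and they pointed to transfinite games as a way
forward. This paper removes the countability hypothesis from their
theorem and strengthens its conclusion in the countable case.

In Section~\ref{sec2}, we fix notation and recall a criterion for a poset
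to represent a space. In Section~\ref{sec3}, we characterize all MF
spaces, both by a game and by generic filters. The strong Choquet
property turns out to be the countable case of the second condition. In
Section~\ref{sec4}, we apply this to domain theory. We extend a recent
theorem of Xi, Shen, Ho and Zhao~\cite{XSHZ} and show that perfect images
of domain representable spaces are domain representable. In
Section~\ref{sec5}, we show that every second-countable $T_1$ strong
Choquet space is the space of maximal filters on one of its own bases,
which also strengthens a theorem of Dorais and Mummert~\cite{DM}. The
same holds for an arbitrary MF space after multiplication by a Cantor
cube. In Section~\ref{sec6}, we examine whether it is enough to lengthen
the usual game. For regular spaces of weight $\aleph_1$ this is
equivalent to the continuum hypothesis, and in general it is false.

\section{Poset representations}\label{sec2}

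\noindent
In this section, we review the basic definitions. We work in ZFC. Spaces
are nonempty, and regular spaces are $T_1$.

A subset of a poset $\langle P,\preceq\rangle$ is \textit{directed} if it
is nonempty and contains a lower bound for any two of its elements. A
\textit{filter} is a directed, upward closed set. The space $\MF(P)$
consists of the maximal filters on $P$, with basic open sets
$N_p=\{x\mid p\in x\}$. We call any space homeomorphic to some $\MF(P)$
an \textit{MF space}.

At stage $n<\omega$ of the \textit{strong Choquet game} on $X$, player~I
plays a point $x_n$ and an open set $U_n\ni x_n$, with
$U_n\subseteq V_{n-1}$ if $n>0$. Player~II replies with an open set $V_n$
such that $x_n\in V_n\subseteq U_n$, and wins if
$\bigcap_n V_n\neq\varnothing$. The space is \textit{strong Choquet} if
player~II has a winning strategy.

\begin{definition}\label{rep}
A \textit{representation} of $X$ is a poset $P$ with an order-preserving
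map $S$ from $P$ to the nonempty open subsets of $X$, ordered by
inclusion, such that the following hold.
\begin{enumerate}
\item[(a)] The range of $S$ is a basis.
\item[(b)] For each $x\in X$, the set $P_x=\{p\mid x\in S(p)\}$ is directed.
\item[(c)] If $D\subseteq P$ is directed then
$\bigcap_{p\in D}S(p)\neq\varnothing$.
\end{enumerate}
\end{definition}

\noindent
The next lemma is implicit in~\cite{MS}. It is the poset form of a
criterion of Fleissner and Yengulalp~\cite{FY13,FY15}.

\begin{lemma}\label{criterion}
The map $p\mapsto N_p$ is a representation of $\MF(P)$. Conversely, if
$\langle P,S\rangle$ is a representation of a $T_1$ space $X$, then
$x\mapsto P_x$ is a homeomorphism from $X$ to $\MF(P)$.
\end{lemma}

\begin{proof}
The first statement holds because each directed set extends to a maximal
filter. For the second, each $P_x$ is a filter by~(b), and each filter is
contained in some $P_x$ by~(c). By~(a) and the $T_1$ axiom,
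$P_x\subseteq P_y$ implies $x=y$. Thus $x\mapsto P_x$ is a bijection onto
$\MF(P)$, and it carries $S(p)$ to $N_p$.
\end{proof}

\section{Completeness in arbitrary weight}\label{sec3}

\noindent
In this section, we define two completeness properties and show that each
characterizes the MF spaces among the $T_1$ spaces. The first comes from
a game in which player~I may return to earlier moves and combine them.

\begin{definition}
The \textit{branching Choquet game} of length $\gamma$ on $X$ has a stage
for each $\alpha<\gamma$. At stage $\alpha$, player~I plays a finite set
$s_\alpha\subseteq\alpha$, a point $x_\alpha$ and an open set $U_\alpha$
with
\[
x_\alpha\in U_\alpha\subseteq\bigcap_{\beta\in s_\alpha}V_\beta ,
\]
where the empty intersection is $X$. Player~II replies with an open set
$V_\alpha$ such that $x_\alpha\in V_\alpha\subseteq U_\alpha$. A nonempty
set $D$ of stages is a \textit{thread} if for all $\alpha,\beta\in D$
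there is $\delta\in D$ with $\alpha,\beta\in s_\delta$. Player~II wins if
$\bigcap_{\alpha\in D}V_\alpha\neq\varnothing$ for every thread $D$.
\end{definition}

\noindent
If $\gamma=\omega$ and player~I always takes $s_n=\{0,\ldots,n-1\}$, this
is the strong Choquet game.

The second property borrows genericity over a model from the theory of
forcing. A \textit{model} for a space $X$ with topology $\tau$ is an
elementary submodel $M$ of $H(\theta)$, of any cardinality, with
$X,\tau\in M$. Here $\theta$ is regular and $\theta>2^\lambda$ for some
infinite $\lambda$ that bounds the size of the transitive closure of~$X$.

\begin{definition}
A set $F\subseteq\tau\cap M$ is an \textit{$M$-generic filter} if it is a
filter on $\langle\tau\cap M,\subseteq\rangle$ and
\begin{equation}\label{gen}
\cU\cap F\neq\varnothing\quad\text{whenever }\cU\in M,\
\cU\subseteq\tau\text{ and }\textstyle\bigcup\cU\in F. \tag{$*$}
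\end{equation}
A \textit{generic filter} on $X$ is a filter that is $M$-generic for some
model $M$.
\end{definition}

\noindent
Taking $\cU=\varnothing$ shows that $\varnothing\notin F$. We will often
use two more consequences of~\eqref{gen}. If $\cB\in M$ is a basis, then
each member of $F$ contains a member of $F\cap\cB$. If $X$ is regular,
then each member of $F$ contains the closure of a member of $F$.

\begin{theorem}\label{main}
Let $\kappa$ be an infinite cardinal and let $X$ be a $T_1$ space of
weight at most $\kappa$. The following are equivalent.
\begin{enumerate}
\item $X$ is an MF space.
\item Player~II has a winning strategy in the branching Choquet game on
$X$ of every length.
\item Player~I has no winning strategy in the branching Choquet game on
$X$ of length $\kappa^+$.
\item Every generic filter on $X$ has nonempty intersection.
\end{enumerate}
When these hold, $X\cong\MF(P)$ for a poset $P$ of size at most $\kappa$.
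\end{theorem}

\noindent
Before giving the proof, we compare this with earlier work. Every MF space
is $T_1$, so the theorem describes the whole class. The criterion of
Lemma~\ref{criterion} asks for a poset to be supplied, whereas (4) is a
test on the open covers of $X$. B\c{a}k and Kucharski~\cite{BK} showed
that the strong Choquet property corresponds to
Definition~\ref{rep} with (c) restricted to countable sets.
Kucharski~\cite{Ku} has announced a game characterization of a certain
class of directed complete spaces. We know that announcement only as an
abstract and cannot compare its game with ours.

The proof is divided into three lemmas.

\begin{lemma}\label{playerone}
Suppose $X$ has weight at most $\kappa$ and has no representation of size
at most $\kappa$. Then player~I has a winning strategy in the branching
game of length $\kappa^+$.
\end{lemma}

\begin{proof}
Fix a basis $\cB$ of size at most $\kappa$. Call a finite set $s$ of
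stages \textit{closed} if $s_\beta\subseteq s$ for all $\beta\in s$.
Player~I will play only closed sets $s_\alpha$, so each finite set of
stages is contained in a closed one.

A \textit{task} is a pair $\langle s,B\rangle$, where $s$ is a closed set
of stages already played and $B\in\cB$. Put
$U=B\cap\bigcap_{\beta\in s}V_\beta$. To perform the task, player~I
repeatedly plays $s$, $U$ and a point of $U$ that lies in no reply yet
made during this task, until those replies cover $U$. Each reply contains
a basic neighborhood of the point just played, and these basic sets are
distinct. So the task takes fewer than $\kappa^+$ stages.

Player~I plays $\omega$ phases. In each phase, player~I performs all the
tasks that exist when the phase begins, of which there are at most
$\kappa$. Since $\kappa^+$ is regular, the phases are finished at some
stage $\delta<\kappa^+$. The remaining moves are arbitrary.

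For $\alpha,\beta<\delta$, put $\alpha\prec\beta$ if
$\beta\in s_\alpha$. This is a strict partial order because each
$s_\alpha$ is closed. The map $S(\alpha)=V_\alpha$ preserves order, and
it satisfies (a) and (b) because all tasks were performed. By hypothesis,
(c) fails for some directed $D\subseteq\delta$. This $D$ has no least
element, so any two of its members have a strict lower bound in $D$. Thus
$D$ is a thread, and player~I wins.
\end{proof}

\begin{lemma}\label{necessary}
If a model $M$ contains a representation $\langle P,S\rangle$ of $X$ as an
element, then every $M$-generic filter $F$ has nonempty intersection.
\end{lemma}

\begin{proof}
Let $D=\{p\in P\cap M\mid S(p)\in F\}$. By (a), \eqref{gen} and
elementarity, each member of $F$ contains $S(p)$ for some $p\in D$. If
$p,q\in D$, then $\{S(r)\mid r\preceq p,q\}$ belongs to $M$, and by (b)
its union is $S(p)\cap S(q)\in F$. One of these sets $S(r)$ is therefore
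in $F$, and by elementarity we may take $r\in M$. So $D$ is directed, and
(c) gives a point of $\bigcap F$.
\end{proof}

\begin{lemma}\label{sufficient}
Fix $\theta$ as above and $a\in H(\theta)$. Suppose that
$\bigcap F\neq\varnothing$ whenever $M\prec H(\theta)$ is a model for $X$
with $a\in M$ and $F$ is $M$-generic. Then $X$ has a representation.
\end{lemma}

\begin{proof}
Let $f_0,f_1,\ldots$ be Skolem functions for $H(\theta)$, including the
constants $X$, $\tau$ and $a$, so that any set closed under them is a
model containing $a$. A \textit{condition} is a pair $\langle U,s\rangle$
where $U$ is a nonempty open set, $s\subseteq H(\theta)$ is finite and
$U\in s$. Put $S(\langle U,s\rangle)=U$. We let
$\langle V,t\rangle\prec\langle U,s\rangle$ if the following hold.
\begin{enumerate}
\item[(i)] $V\subseteq U$ and $s\subsetneq t$.
\item[(ii)] For $n\leq|s|$, all values of $f_n$ on tuples from $s$ are in $t$.
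\item[(iii)] For each family $\cU\in s$ of open sets that covers $U$, there
is $W\in\cU\cap t$ with $V\subseteq W$.
\end{enumerate}
These requirements persist when $V$ shrinks and $t$ grows, so $\prec$ is
a strict partial order. Property (a) is clear. For (b), let
$x\in U_1\cap U_2$, where $\langle U_1,s_1\rangle$ and
$\langle U_2,s_2\rangle$ are conditions. From each of the finitely many
covers to which (iii) applies, choose a member containing $x$. Let $V$ be
the intersection of these sets with $U_1\cap U_2$. For a large enough
finite $t$, the condition $\langle V,t\rangle$ lies below both.

For (c), let $D$ be directed. We may assume that $D$ has no least element.
Then below each member of $D$ there are members $\langle U,s\rangle$ with
$|s|$ arbitrarily large. By (ii),
$M=\bigcup\{s\mid\langle U,s\rangle\in D\}$ is a model containing $a$. Let
\[
F=\{W\in\tau\cap M\mid U\subseteq W\text{ for some }\langle U,s\rangle\in D\}.
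\]
This is a filter, and it contains $S(p)$ for each $p\in D$. If $\cU\in M$
is a family of open sets with $\bigcup\cU\in F$, there is
$\langle U,s\rangle\in D$ with $\cU\in s$ and $U\subseteq\bigcup\cU$.
Applying (iii) to a smaller member of $D$ gives
$\cU\cap F\neq\varnothing$. So $F$ is $M$-generic, and any point of
$\bigcap F$ witnesses (c).
\end{proof}

\begin{proof}[{\upshape\bfseries Proof of Theorem~\ref{main}}]
Assume (1), and let $\langle P,S\rangle$ be a representation. At stage
$\alpha$, player~II chooses $p_\alpha\in P_{x_\alpha}$ with
$S(p_\alpha)\subseteq U_\alpha$ and $p_\alpha\preceq p_\beta$ for all
$\beta\in s_\alpha$, and plays $S(p_\alpha)$. For any thread $D$, the set
$\{p_\alpha\mid\alpha\in D\}$ is directed. This proves (2), and (2)
implies (3). By Lemmas~\ref{playerone} and~\ref{criterion}, (3) implies
(1) with a poset of size at most $\kappa$.

Applying this with the least possible $\kappa$, we see that an MF space
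has a representation in $H(\theta)$, and hence in every model. Thus (1)
implies (4) by Lemma~\ref{necessary}. Finally, (4) implies (1) by
Lemmas~\ref{sufficient} and~\ref{criterion}.
\end{proof}

\noindent
By Lemma~\ref{sufficient}, when we verify (4) we may take $\theta$ as
large as we like and assume that $M$ contains finitely many given
parameters. We do so without further comment. We next locate the strong
Choquet property within condition~(4).

\begin{lemma}\label{cip}
Let $\sigma\in M$ be a winning strategy for player~II in the strong
Choquet game, let $F$ be $M$-generic, and let $W_0,W_1,\ldots\in F$. There
is a play following $\sigma$ with $V_n\in F$ and $V_n\subseteq W_n$ for
all $n$. In particular, every countable subfamily of $F$ has nonempty
intersection.
\end{lemma}

\begin{proof}
Put $V_{-1}=X$. Suppose that the play before stage $n$ is in $M$ and that
$V_{n-1}\in F$. Let $U_n=V_{n-1}\cap W_n$. The replies of $\sigma$ to the
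moves $\langle x,U_n\rangle$, for $x\in U_n$, form a family in $M$ with
union $U_n$. Some reply $V_n$ is thus in $F$. By elementarity, it is the
reply for some $x_n\in M$.
\end{proof}

\begin{corollary}\label{countable}
A space is strong Choquet if and only if every filter that is generic over
a countable model has nonempty intersection.
\end{corollary}

\begin{proof}
One direction follows from Lemma~\ref{cip}. For the other, the poset of
Lemma~\ref{sufficient} satisfies (a), (b), and (c) for countable $D$.
Player~II wins by choosing a descending sequence in it.
\end{proof}

\noindent
If $X$ is second countable, each model contains a countable basis, so each
generic filter is generated by countably many sets. Theorem~\ref{main}
and Lemma~\ref{cip} therefore contain the theorem of Mummert and Stephan.

\section{Applications to domain theory}\label{sec4}

\noindent
In this section, we use generic filters to obtain new domain
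representations. A space is \textit{domain representable} if it is
homeomorphic to the set of maximal elements of a continuous dcpo, with the
relative Scott topology. These are known to be exactly the MF spaces: the
filters on a poset form an algebraic dcpo, every algebraic dcpo has this
form, and a space with a continuous model has an algebraic one
(see~\cite{Ma,MS}).

The strong Choquet property is known to imply domain representability for
Moore spaces~\cite{BLR}. Xi, Shen, Ho and Zhao~\cite{XSHZ} recently proved
that a $T_1$ space is domain representable if player~II can force the
intersection of the play to be a single point. The following theorem
includes their result.

\begin{theorem}
Let $X$ be a $T_1$ space, and let $\sigma$ be a winning strategy for
player~II in the strong Choquet game on $X$. Then $X$ is domain
representable in each of the following cases.
\begin{enumerate}
\item Every play following $\sigma$ has countable intersection.
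\item $X$ is regular, and every play following $\sigma$ has Lindel\"of
intersection.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be $M$-generic, where $\sigma\in M$. By Lemma~\ref{cip}, there is a
play following $\sigma$ with every $V_n$ in $F$. Let $C=\bigcap_nV_n$. By
the same lemma, any countably many members of $F$ have a common point in
$C$. If $C$ is countable, it follows that $\bigcap F$ meets $C$. If $C$ is
Lindel\"of, some point of $C$ is in the closure of every member of $F$.
When $X$ is regular, this point is in $\bigcap F$.
\end{proof}

\noindent
Domain representability passes to $G_\delta$ subspaces~\cite{BL06,MS} and
to retracts~\cite{OV}. We add perfect images to this list. A map is
\textit{perfect} if it is a closed continuous surjection with compact
fibers. No separation axiom is assumed.

\begin{theorem}\label{perfect}
Every perfect image of a domain representable space is domain
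representable.
\end{theorem}

\begin{proof}
Let $f\colon X\to Y$ be perfect, where $X$ is an MF space with topology
$\tau$. Then $Y$ is $T_1$, because $f$ is closed. Let $M$ be a model for
both spaces with $f\in M$, and let $G$ be an $M$-generic filter on $Y$. We
lift $G$ to $X$ by a prime ideal argument.

For $U\in\tau$, the set $U^\#=\{y\mid f^{-1}(y)\subseteq U\}$ is open. Call
$U\in\tau\cap M$ \textit{large} if $U^\#\in G$. The large sets form a
filter that omits $\varnothing$ and contains $f^{-1}(V)$ for every
$V\in G$. Let $J$ be maximal among the ideals of the lattice $\tau\cap M$
that have no large member, and put $F=(\tau\cap M)\setminus J$. By
maximality, a set $U\in\tau\cap M$ is in $F$ if and only if $U\cup W$ is
large for some $W\in J$. Since
\[
(U\cap U')\cup(W\cup W')\supseteq(U\cup W)\cap(U'\cup W'),
\]
it follows that $F$ is a filter.

Suppose that $\cU\in M$ is a family of open sets with $\bigcup\cU\in F$.
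Choose $W\in J$ such that $W\cup\bigcup\cU$ is large. Because the fibers
are compact, $(W\cup\bigcup\cU)^\#$ is the union of the sets
$(W\cup\bigcup\cV)^\#$ for finite $\cV\subseteq\cU$. By genericity of $G$
and elementarity, $W\cup\bigcup\cV$ is large for some finite
$\cV\subseteq\cU\cap M$. Some member of $\cV$ is then outside $J$. Thus $F$
is $M$-generic. By Theorem~\ref{main} there is $x\in\bigcap F$, and then
$f(x)\in\bigcap G$.
\end{proof}

\section{Bases ordered by inclusion}\label{sec5}

\noindent
The elements of the posets in Section~\ref{sec3} and in~\cite{MS} carry
information besides an open set. In this section, we show that this
information is unnecessary for second-countable spaces. We then find a
substitute for this fact in all weights.

Call a basis $\cB$ of nonempty open sets \textit{complete} if every
subfamily that is directed under inclusion has nonempty intersection. By
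Lemma~\ref{criterion}, a $T_1$ space with a complete basis $\cB$ is
homeomorphic to $\MF(\langle\cB,\subseteq\rangle)$, each point
corresponding to its set of basic neighborhoods.

\begin{theorem}\label{basis}
A second-countable $T_1$ space is strong Choquet if and only if it has a
countable complete basis.
\end{theorem}

\noindent
Dorais and Mummert~\cite{DM} proved that player~II has a stationary winning
strategy on every second-countable $T_1$ strong Choquet space.
Theorem~\ref{basis} gives a basis such that \textit{every} strategy with
values in that basis wins. Like them, we delete points from basic sets to
destroy unwanted inclusions. They delete finite sets, and we will need to
delete infinite ones.

\begin{proof}
Given a complete basis, player~II wins by playing its members. For the
converse, we may assume that $X=\MF(P)$ with $P$ countable. List a basis of
nonempty sets as $U_0,U_1,\ldots$, allowing repetitions. Write
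$N(E)=\bigcup_{p\in E}N_p$.

By recursion on $n$, we choose a set $P_n\subseteq P$ with $N(P_n)=U_n$,
finite sets $E_{n,k}\subseteq P_n$ for $k>n$, and open sets $B^0_n,B^1_n$
with union $U_n$. For $m<n$ and $i,j<2$ we require the following.
\begin{enumerate}
\item If $B^j_n\subseteq B^i_m$ then $U_n\subseteq B^i_m$.
\item If $U_n\subseteq B^i_m$ then $U_n\subseteq N(E_{m,n})$.
\item If $U_n\subseteq N(E_{m,n})$ then each $q\in P_n$ satisfies
$q\preceq p$ for some $p\in E_{m,n}$.
\end{enumerate}

At stage $n$, choose for each $x\in U_n$ an element $q_x\in x$ such that
$N_{q_x}\subseteq U_n$ and $q_x$ is a lower bound for the finite set
$x\cap\bigcup_{m<n}E_{m,n}$. Let $P_n=\{q_x\mid x\in U_n\}$. This
gives~(3). List $P_n$ as $p_0,p_1,\ldots$, and put
$S_l=N(\{p_0,\ldots,p_l\})$. For $k>n$, let $E_{n,k}=\{p_0,\ldots,p_l\}$
for the least $l$ with $U_k\subseteq S_l$, and let $E_{n,k}=\varnothing$ if
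there is no such $l$.

Let $L$ be the set of $k>n$ such that $U_k$ is contained in $U_n$ but in no
$S_l$. For $k\in L$ the set $U_k\setminus S_k$ is infinite, because the
sets $S_l$ increase to $U_n$. Let $Z$ be a finite set that meets each
nonempty set of the form $U_n\setminus B^i_m$ with $m<n$. Choose pairwise
distinct points
\[
d^i_k\in U_k\setminus(S_k\cup Z)\qquad(k\in L,\ i<2),
\]
and put $B^i_n=U_n\setminus\{d^i_k\mid k\in L\}$. Only finitely many points
are deleted from each $S_l$, so $B^i_n$ is open by the $T_1$ axiom. Clearly
$B^0_n\cup B^1_n=U_n$. No point of $Z$ is deleted, which gives~(1). If
$k>n$ and $U_k\subseteq B^i_n$, then $k\notin L$, so
$U_k\subseteq N(E_{n,k})$. This gives~(2) and completes the recursion.

The nonempty sets $B^i_n$ form a countable basis. Consider a directed
subfamily, which we may assume has no least element. It has a strictly
decreasing coinitial sequence. After passing to a subsequence, we may write
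this as $\langle B^{i_t}_{n_t}\mid t<\omega\rangle$ with
$n_0<n_1<\cdots$. Put $E_t=E_{n_t,n_{t+1}}$. By (1) and (2),
\[
U_{n_{t+1}}\subseteq B^{i_t}_{n_t}\quad\text{and}\quad
U_{n_{t+1}}\subseteq N(E_t).
\]
So each $E_t$ is finite and nonempty. By (3), each member of $E_{t+1}$ lies
below a member of $E_t$. K\"onig's lemma gives
$q_0\succeq q_1\succeq\cdots$ with $q_t\in E_t$. Let $x$ be a maximal filter
containing this sequence. Then
$x\in N_{q_{t+1}}\subseteq U_{n_{t+1}}\subseteq B^{i_t}_{n_t}$ for every $t$.
\end{proof}

\begin{remark}
Mummert and Stephan~\cite[Section~7]{MS} left open whether every MF space
is complete for a semi-topogenous order that generates its topology.
Theorem~\ref{basis} answers this positively for countably based spaces. Put
$v\sqsubset w$ if $v=\varnothing$, or $w=X$, or $v\subseteq B\subseteq w$
for some $B$ in the complete basis. Any filter other than $\{X\}$ that
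meets $\sqsubset$ is generated by a directed family of basic sets.
\end{remark}

\noindent
A regular space with a complete basis is subcompact in the sense of de
Groot~\cite{dG}. Fleissner and Yengulalp~\cite{FY15} constructed a regular
domain representable space that is not subcompact, so an MF space need not
have a complete basis. It does have one after either of two simple
enlargements. The use of a Cantor cube to limit inclusions is familiar from
the study of Noetherian bases.

\begin{theorem}\label{cube}
Let $\kappa$ be infinite and let $X$ be a $T_1$ space of weight at most
$\kappa$. The following are equivalent.
\begin{enumerate}
\item $X$ is an MF space.
\item $X\times2^\kappa$ has a complete basis.
\item $X$ is a closed $G_\delta$ subspace of a $T_1$ space $Y$ with a
complete basis.
\end{enumerate}
If $X$ is regular, then $Y$ can be taken to be regular.
\end{theorem}

\begin{proof}
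The projection $X\times2^\kappa\to X$ is perfect, so (2) implies (1) by
Theorem~\ref{perfect}. Also (3) implies (1), because $G_\delta$ subspaces
of MF spaces are MF spaces~\cite[Theorem~4.3]{MS}.

Now let $X=\MF(P)$, where the underlying set of $P$ is a subset of
$\kappa$. Call $\langle p,s\rangle$ \textit{good} if $s\subseteq\kappa$ is
finite, $p\in s\cap P$, and $p\preceq q$ for every $q\in s\cap P$ with
$N_p\subseteq N_q$. We need two facts.
\begin{enumerate}
\item[(i)] If $U$ is a neighborhood of $x$ and $s_0\subseteq\kappa$ is
finite, there is a good pair $\langle p,s\rangle$ with
$x\in N_p\subseteq U$ and $s\supseteq s_0$.
\item[(ii)] If $\langle p,s\rangle$ and $\langle q,t\rangle$ are good,
$N_p\subseteq N_q$ and $s\supseteq t$, then $p\preceq q$.
\end{enumerate}
For (i), take a lower bound $p\in x$ of $s_0\cap x$ with $N_p\subseteq U$,
and let $s=s_0\cup\{p\}$. Fact (ii) is immediate from the definition.

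For (2), take the sets $N_p\times\{y\in2^\kappa\mid u\subseteq y\}$, where
$\langle p,s\rangle$ is good and $u\in2^s$. They form a basis by (i). In a
directed family of them, the functions $u$ are compatible and, by (ii), the
elements $p$ form a directed set. So the family has a common point.

For (3), let $Y$ be the disjoint union of $X$ and
$X\times\kappa\times\omega$. Points of the second part are isolated, and the
other basic sets are
\[
W(U,s,n)=U\cup\bigl(U\times(\kappa\setminus s)\times(\omega\setminus n)\bigr),
\]
for $U$ open in $X$, $s\subseteq\kappa$ finite and $n<\omega$. Then $Y$ is
$T_1$, and $X=\bigcap_nW(X,\varnothing,n)$ is a closed $G_\delta$ subspace.
The closure of $W(U,s,n)$ adds only points of $\overline U$, so $Y$ is
regular if $X$ is. By (i), the singletons from the second part and the sets
$W(N_p,s,n)$ with $\langle p,s\rangle$ good form a basis. A directed
subfamily that contains a singleton has a common point. In any other
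directed subfamily, the elements $p$ form a directed set by (ii), and there
is a common point in $X$.
\end{proof}

\noindent
Whether subcompactness passes to $G_\delta$ subspaces is an old question;
see~\cite{BL09,FY15}. Applying Theorem~\ref{cube} to the space of Fleissner
and Yengulalp gives the following.

\begin{corollary}
A closed $G_\delta$ subspace of a subcompact space need not be subcompact.
Neither need a factor or a perfect image of a subcompact space.
\end{corollary}

\noindent
The subspace here is not dense, and we make no claim about the related
question of whether every \v{C}ech-complete space is subcompact.

\section{Transfinite games}\label{sec6}

\noindent
In this section, we examine whether the branching in Theorem~\ref{main} can
be dispensed with. We first describe the completely regular MF spaces of
weight at most $\aleph_1$. Recall that each such space embeds in a compact
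Hausdorff space of weight at most $\aleph_1$.

\begin{lemma}\label{remainder}
Let $Y$ be a regular space of weight at most $\kappa$, where $\kappa$ is
infinite. If $X\subseteq Y$ is an MF space, then $Y\setminus X$ is a union
of at most $\kappa$ closed subsets of $Y$.
\end{lemma}

\begin{proof}
Take a model $M$ for $X$ and $Y$, of size $\kappa$, that contains a basis
$\cB$ of $Y$ as an element and as a subset. Suppose that $z\in Y$ lies in no
closed set that belongs to $M$ and misses $X$. It suffices to show that
$z\in X$.

Let $F$ be the filter of those open subsets of $X$ in $M$ that contain
$B\cap X$ for some $B\in\cB$ with $z\in B$. To check \eqref{gen}, suppose
that $\cU\in M$ covers such a set $B\cap X$. Let $O$ be the union of the
members of $\cB$ whose trace on $X$ lies inside a member of $\cU$. Choose
$B'\in\cB$ with $z\in B'$ and $\overline{B'}\subseteq B$. The closed set
$\overline{B'}\setminus O$ is in $M$ and misses $X$, so $z\in O$. Since
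$\cB\subseteq M$, elementarity gives $\cU\cap F\neq\varnothing$. Thus $F$ is
generic, and $\varnothing\neq\bigcap F\subseteq X\cap\{z\}$.
\end{proof}

\begin{lemma}\label{small}
Let $X$ be a strong Choquet space of weight at most $\aleph_1$. If
$\omega_1\not\subseteq M$, then every $M$-generic filter has nonempty
intersection.
\end{lemma}

\begin{proof}
The set $M\cap\omega_1$ is an ordinal, so it is countable. Hence
$\cB\cap M$ is countable for any basis $\cB\in M$ of size at most
$\aleph_1$. Now apply Lemma~\ref{cip}.
\end{proof}

\begin{theorem}
Let $K$ be a compact Hausdorff space of weight at most $\aleph_1$. A
subspace $X$ is an MF space if and only if it is strong Choquet and is an
intersection of at most $\aleph_1$ open subsets of $K$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{main} and Lemma~\ref{remainder}.
Conversely, let $X=\bigcap_{\xi<\omega_1}O_\xi$, and let $F$ be $M$-generic,
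where $M$ contains $K$ and this sequence of open sets. By
Lemma~\ref{small} we may assume that $\omega_1\subseteq M$. Choose $z\in K$
in the closure of every member of $F$. For each $\xi$, condition
\eqref{gen} gives a member of $F$ whose closure in $K$ lies in $O_\xi$. Thus
$z\in X$, and $z\in\bigcap F$ by regularity.
\end{proof}

\noindent
The \textit{strong Choquet game of length $\gamma$} is played as follows.
Put $C_\alpha=\bigcap_{\beta<\alpha}V_\beta$. At stage $\alpha<\gamma$,
player~I plays a point $x_\alpha\in C_\alpha$ and an open set
$U_\alpha\ni x_\alpha$. Player~II replies with an open set $V_\alpha$ such
that $x_\alpha\in V_\alpha\subseteq U_\alpha$. Player~I wins as soon as some
$C_\alpha$ with $\alpha\leq\gamma$ is empty, and player~II wins otherwise.
Up to taking traces on $C_\alpha$, this is the game of Coskey and
Schlicht~\cite{CS}. We call $X$ \textit{strong $\gamma$-Choquet} if
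player~II has a winning strategy.

\begin{theorem}\label{ch}
\begin{enumerate}
\item Every MF space is strong $\omega_1$-Choquet.
\item The continuum hypothesis is equivalent to the statement that every
regular strong $\omega_1$-Choquet space of weight at most $\aleph_1$ is an
MF space.
\end{enumerate}
\end{theorem}

\noindent
The proof uses the following spaces. For a complete metric space $Z$ and a
set $A\subseteq Z$, let
\[
X(Z,A)=\bigl(Z\times(\omega_1+1)\bigr)\setminus\bigl(A\times\{\omega_1\}\bigr),
\]
where $\omega_1+1$ has the order topology.

\begin{lemma}\label{plank}
The space $X(Z,A)$ is strong $\gamma$-Choquet for every $\gamma$. If it is
an MF space, $\kappa\geq\aleph_1$, and $Z$ has weight at most $\kappa$, then
$A$ is a union of at most $\kappa$ closed subsets of $Z$.
\end{lemma}

\begin{proof}
The second statement follows from Lemma~\ref{remainder}. For the first,
player~II plays traces of sets $G_\alpha\times I_\alpha$, where $G_\alpha$
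is open and $I_\alpha$ is a clopen interval. The interval omits $\omega_1$
whenever the second coordinate of $x_\alpha$ is countable. At the finite
stages, player~II also ensures that $\overline{G_{n+1}}\subseteq G_n$ and
that the diameters tend to $0$. Then $\bigcap_nG_n$ is a single point $z$.

For $\alpha\geq\omega$, the set $C_\alpha$ is the trace of
$\{z\}\times K_\alpha$, where $K_\alpha=\bigcap_{\beta<\alpha}I_\beta$ is
nonempty by compactness. This trace is empty only if $z\in A$ and
$K_\alpha=\{\omega_1\}$. That cannot happen for $\alpha=\omega$, because
$\{\omega_1\}$ is not a $G_\delta$ set. It cannot happen for
$\alpha>\omega$, because $z\in A$ implies $\omega_1\notin I_\omega$.
\end{proof}

\begin{proof}[{\upshape\bfseries Proof of Theorem~\ref{ch}}]
For (1), fix a surjection $e_\delta\colon\omega\to\delta$ for each countable
limit ordinal $\delta$. On $\MF(P)$, player~II plays sets $N_{p_\alpha}$
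with $p_\alpha\in x_\alpha$. At the finite stages, the $p_n$ are chosen to
descend. At stage $\delta+n$, the element $p_{\delta+n}$ is chosen below
$p_{e_\delta(i)}$ for $i\leq n$ and below $p_{\delta+i}$ for $i<n$. This is
possible because $x_{\delta+n}$ contains all earlier $p_\beta$. For every
limit $\gamma\leq\omega_1$, the set $\{p_\alpha\mid\alpha<\gamma\}$ is then
directed, so $C_\gamma\neq\varnothing$.

For (2), suppose first that the continuum hypothesis fails. Let $A$ be a
Bernstein subset of the Cantor space $2^\omega$. It has size
$2^{\aleph_0}$ and contains no uncountable closed set, so it is not a union
of $\aleph_1$ closed sets. By Lemma~\ref{plank}, $X(2^\omega,A)$ is a
counterexample.

Now assume the continuum hypothesis. Let $X$ be regular, with a basis $\cB$
of size at most $\aleph_1$, and let $\sigma$ be a winning strategy for
player~II in the game of length $\omega_1$. In particular, $X$ is strong
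Choquet. Let $F$ be $M$-generic, where $M$ contains $\cB$, $\sigma$ and a
well ordering of $X$. By Lemma~\ref{small} we may assume that
$\omega_1\subseteq M$. There are at most $\aleph_1$ sequences of countable
length from $\cB$, so all of them are in $M$. List $F\cap\cB$ as
$\langle E_\alpha\mid\alpha<\omega_1\rangle$, allowing repetitions.

We construct a play following $\sigma$, together with sets $W_\alpha$, such
that the following hold.
\begin{enumerate}
\item[(i)] $U_\alpha,W_\alpha\in F\cap\cB$ and $U_\alpha\subseteq E_\alpha$.
\item[(ii)] $\overline{U_{\alpha+1}}\subseteq V_\alpha$.
\item[(iii)] $x_\alpha$ is the least $x\in C_\alpha\cap U_\alpha$ such that
the reply of $\sigma$ to $\langle x,U_\alpha\rangle$ contains $W_\alpha$.
\end{enumerate}
By (iii), the play before stage $\alpha$ is definable from
$\langle U_\beta,W_\beta\mid\beta<\alpha\rangle$ and parameters in $M$. So
it belongs to $M$, and $V_\beta\in F$ for all $\beta<\alpha$. By regularity
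we can choose $U_\alpha$ as (i) and (ii) require.

Write $\alpha=\delta+n$, where $\delta$ is zero or a limit and $n<\omega$.
By (ii), $C_\delta$ is closed and
$U_\alpha\cap C_\alpha=U_\alpha\cap C_\delta$. Hence
$U_\alpha\setminus C_\alpha$ is open. This set, together with the replies of
$\sigma$ to $\langle x,U_\alpha\rangle$ for $x\in C_\alpha\cap U_\alpha$,
forms a family in $M$ with union $U_\alpha$. By Lemma~\ref{cip},
$U_\alpha\setminus C_\alpha\notin F$, since $C_\alpha$ is an intersection of
countably many members of $F$. So one of the replies is in $F$. Choose
$W_\alpha\in F\cap\cB$ inside it, and define $x_\alpha$ by (iii).

Since $\sigma$ is winning,
$\varnothing\neq C_{\omega_1}\subseteq\bigcap_\alpha E_\alpha=\bigcap F$.
By Theorem~\ref{main}, $X$ is an MF space.
\end{proof}

\noindent
We close with three examples, all in ZFC. They show that neither the bound
on the weight nor regularity can be omitted from Theorem~\ref{ch}(2), and
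that the length in Theorem~\ref{ch}(1) cannot be raised to the next limit
ordinal.

\begin{example}
There is a completely regular space that is strong $\gamma$-Choquet for
every ordinal $\gamma$ but is not an MF space.
\end{example}

\begin{proof}
Let $\kappa=\beth_\omega$, and let $Z=\kappa^\omega$ with $\kappa$ discrete.
Then $Z$ is completely metrizable, with weight $\kappa$ and cardinality
$\kappa^{\aleph_0}=2^\kappa$. Only $2^\kappa$ of its subsets are unions of
at most $\kappa$ closed sets. Apply Lemma~\ref{plank} to any other subset.
\end{proof}

\begin{example}
There is a $T_1$ strong $\omega_1$-Choquet space of weight $\aleph_1$ that
is not an MF space.
\end{example}

\begin{proof}
Let $X$ be the disjoint union of $\omega$ and a set $D$ of $\aleph_1$
isolated points. A set that meets $\omega$ is open if it omits only finitely
many points of $\omega$ and countably many points of $D$. This space is
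$T_1$. Its weight is $\aleph_1$, because each countable subset of $D$ is
bounded in a fixed ordering of type $\omega_1$.

Player~II answers a point of $D$ with its singleton, and then wins. If
player~I plays $x_n\in\omega$ at a finite stage $n$, player~II deletes from
$U_n$ all $k\leq n$ other than $x_n$. Suppose player~I never plays a point
of $D$. Then $C_\alpha$ meets $D$ for all countable $\alpha$, and $C_\omega$
contains at most one point of $\omega$. Player~I must play that point from
stage $\omega$ on, so it lies in $C_{\omega_1}$.

If $M$ is a model with $X\subseteq M$, the open sets in $M$ that meet
$\omega$ form a generic filter with empty intersection. So $X$ is not an MF
space.
\end{proof}

\begin{example}
There is a completely regular MF space of weight $\aleph_2$ that is not
strong $(\omega_1+\omega)$-Choquet.
\end{example}

\begin{proof}
Let $A\subseteq2^\omega$ be a subset of a Bernstein set with
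$|A|=\aleph_1$, and let $B=2^\omega\setminus A$. Then $B$ is not a
$G_\delta$ set. A separable metrizable strong Choquet space is
Polish~\cite[Section~8]{Ke}, so $B$ is not strong Choquet. Let
\[
K=(\omega_1+1)\times(2^\omega)^{\omega_2},\qquad
X=\{\langle\alpha,y\rangle\in K\mid\alpha<\omega_1\text{ or }y\in B^{\omega_2}\}.
\]
By a \textit{box} we mean a basic clopen subset of the product $K$.

Let $F$ be $M$-generic on $X$, where $K,A\in M$. Choose
$z=\langle\alpha,y\rangle\in K$ in the closure of every member of $F$. Each
member of $F$ contains the trace of a box in $M$ that contains $z$. So it
suffices to find a point of $X$ in all such boxes. If $\alpha<\omega_1$,
take $z$. If $\alpha=\omega_1$ and $\delta=M\cap\omega_1$ is countable, take
$\langle\delta,y\rangle$. In the remaining case, $\alpha=\omega_1$ and
$A\subseteq M$. For $a\in A$ and $\xi\in M\cap\omega_2$, the boxes that miss
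the closed set $\{\langle\omega_1,y'\rangle\mid y'(\xi)=a\}$ cover $X$. By
\eqref{gen}, one of them contains $z$. Thus $y(\xi)\in B$ for all
$\xi\in M\cap\omega_2$. Boxes in $M$ restrict only coordinates in $M$, so
we obtain the required point by moving the other coordinates of $y$ into
$B$. Hence $X$ is an MF space.

Suppose that $\sigma$ is a winning strategy for player~II in the game of
length $\omega_1+\omega$. Fix $y\in B^{\omega_2}$. At each stage
$\alpha<\omega_1$, let player~I play $\langle\omega_1,y\rangle$ and the set
of points with first coordinate above $\alpha$. Each reply contains the
trace of a box around $\langle\omega_1,y\rangle$. Choose $\xi<\omega_2$ that
none of these $\aleph_1$ boxes restricts. For $b\in B$, let $e(b)$ be
$\langle\omega_1,y\rangle$ with $y(\xi)$ changed to $b$. Then $e$ is
continuous and
\[
e(B)\subseteq C_{\omega_1}\subseteq\{\omega_1\}\times B^{\omega_2}.
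\]

We use the last $\omega$ stages to play the strong Choquet game on $B$.
Suppose player~I plays $b$ and $U\cap B$, with $U$ open in $2^\omega$. Give
$\sigma$ the point $e(b)$ and the set of points of $X$ whose coordinate
$\xi$ is in $U$. If $\sigma$ replies with $V$, answer with $e^{-1}(V)$.
Coordinate $\xi$ of any point of $C_{\omega_1+\omega}$ lies in $B$ and in
all the sets $U$. So $B$ is strong Choquet, a contradiction.
\end{proof}

\noindent
We do not know whether the length $\kappa^+$ in Theorem~\ref{main} can be
reduced when player~II is assumed to win. For $\kappa=\aleph_0$, the theorem
of Mummert and Stephan answers the following question positively.

\begin{question}
Let $X$ be a $T_1$ space of uncountable weight $\kappa$ on which player~II
has a winning strategy in the branching Choquet game of length $\kappa$.
Must $X$ be an MF space?
\end{question}

\end{document}
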